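\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Dissipation-driven two-mode mechanical squeezing beyond the square-root limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show how cavity dissipation can hold two mechanical oscillators, without any measurement, in states that are much more strongly squeezed than those of standard reservoir engineering. Let $\epsilon$ be the ratio of the thermal decoherence rate to the cavity linewidth. At fixed optomechanical coupling, the standard scheme gives an Einstein-Podolsky-Rosen variance of order $\epsilon^{1/2}$. We add a parametric coupling between the oscillators and parametric gain in the cavity. With constant pumps the variance falls to order $\epsilon^{3/4}$, and the state can be kept arbitrarily close to a two-mode squeezed vacuum. With a repeated two-step pump sequence it falls to order $\epsilon$ at all times and, for any nonzero optomechanical coupling, approaches the lowest value that the four modes can sustain. We also solve the stationary scaling problem for general linear networks. Among all constant quadratic Hamiltonians of bounded strength with $k$ auxiliary modes, the optimal variance is of exact order $\epsilon^{1-1/(4k)}$.
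\end{abstract}
\maketitle

\section{Introduction}

Two-mode squeezed states are the basic entangled resource of continuous-variable quantum information \cite{braunstein}. In mechanical oscillators they are also of interest for force sensing and for tests of quantum mechanics with massive objects \cite{aspelmeyer}. The main obstacle to keeping them is the thermal environment of the oscillators.

Reservoir engineering \cite{poyatos} meets this obstacle by making the desired state an attractor of the dynamics. Tan, Li, and Meystre \cite{tan} showed that two damped cavity modes, each pumped on both mechanical sidebands, drive two oscillators into a two-mode squeezed vacuum (see also Ref.~\cite{wang}). Woolley and Clerk \cite{woolley} found that one cavity mode suffices, and the method has been used to entangle massive oscillators \cite{ockeloen}. Its performance is governed by
\begin{equation}
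D=\gamma_m(2\bar n_{\rm th}+1),\qquad \epsilon=D/\kappa ,
\end{equation}
where $\gamma_m$ is the mechanical damping rate, $\bar n_{\rm th}$ the thermal phonon number, and $\kappa$ the cavity linewidth. Let $\chi_+$ be the sum of the two sideband couplings. After their ratio is optimized, the Einstein-Podolsky-Rosen (EPR) variance, which equals 2 in the vacuum, is for small $\epsilon$ \cite{tan,kronwald}
\begin{equation}
\Delta_{\rm EPR}\simeq 2\frac{\kappa}{\chi_+}\sqrt\epsilon+2\epsilon .
\label{old}
\end{equation}
The square root arises because the cooling slows down as the target state becomes more squeezed. Optimizing $\kappa$ as well gives only a variance of order $(D/\chi_+)^{2/3}$.

Modulated pumping has since been combined with intracavity parametric gain \cite{hu,wu,wodedo} and with mechanical parametric driving \cite{cernotik}. Both parametric processes have also been used together to enhance photon-phonon entanglement \cite{jia}. Closest to the present work is Ref.~\cite{massel}, in which Massel considered the single-oscillator form of our Hamiltonian~(\ref{hlin}) and derived coupling-independent lower bounds on its variances. To our knowledge, none of these works obtains a better power of $\epsilon$ at fixed coupling. A separate line of work drives an oscillator parametrically above threshold and holds the unstable quadrature by measurement and feedback \cite{vinante,pontin,mashaal}. This gives a variance linear in $D$, but relies on a detector and an external controller.

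Here we take from those experiments the idea of stabilizing only the unstable quadrature, and let the damped cavity do it. The oscillators are squeezed by a direct parametric coupling, and the cavity, operated as a phase-sensitive amplifier, restrains their antisqueezed quadratures. With constant pumps this replaces $\epsilon^{1/2}$ by $\epsilon^{3/4}$. With periodically switched pumps the first term of Eq.~(\ref{old}) disappears altogether. We then determine the best exponent available to any constant linear network with $k$ auxiliary modes and bounded couplings. It is $1-1/(4k)$, or $7/8$ for the four modes of Ref.~\cite{tan}. As in that reference, all results concern the linearized dynamics in the rotating-wave approximation.

Section II solves the model with constant pumps, and Sec.~III treats the two-step sequence. Section IV constructs the optimal networks and proves the matching lower bound. We conclude in Sec.~V.

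\section{Mechanical oscillators in an amplifying two-mode cavity}

\subsection{Model and equations}

We start from the arrangement of Ref.~\cite{tan}. Two membranes $\hat C_{1,2}$ of frequency $\omega_m$ are positioned so that the cavity mode $\hat A_j$ couples only to the normal mode $\hat B_j$, where $\hat B_{1,2}=(\hat C_1\pm\hat C_2)/\sqrt2$. We add a degenerate parametric gain $\mu$ for each cavity mode and a coupling between the membranes modulated at $2\omega_m$. The Hamiltonian is ($\hbar=1$)
\begin{align}
H={}&\sum_{j=1,2}\Big\{\omega_{cj}\hat A_j^\dag\hat A_j+\omega_m\hat C_j^\dag\hat C_j+g_j\hat A_j^\dag\hat A_j(\hat B_j+\hat B_j^\dag)
+\Big[i\mathcal E_j(t)e^{-i\omega_{cj}t}\hat A_j^\dag+\frac{i\mu}{2}e^{-2i\omega_{cj}t}\hat A_j^{\dag2}+{\rm H.c.}\Big]\Big\}\nonumber\\
&-2\lambda\sin(2\omega_mt)(\hat C_1+\hat C_1^\dag)(\hat C_2+\hat C_2^\dag).
\end{align}
The last term is a direct coupling, for instance an electromechanical one \cite{mahboob}, and is assumed to add no noise.

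Let $\hat a_j$ and $\hat c_j$ be the fluctuation operators in the frame rotating at $\omega_{cj}$ and $\omega_m$, and define
\begin{equation}
\hat b_1=(\hat c_1+\hat c_2)/\sqrt2,\qquad \hat b_2=-i(\hat c_1-\hat c_2)/\sqrt2 ,
\end{equation}
so that $\hat b_1^2+\hat b_2^2=2\hat c_1\hat c_2$. For the pumps specified in Sec.~II\,C, linearization and the rotating-wave approximation give
\begin{equation}
H^{\rm lin}=\sum_j\Big[(\chi_1\hat b_j+\chi_2\hat b_j^\dag)\hat a_j+\frac{i\mu}{2}\hat a_j^{\dag2}+\frac{i\lambda}{2}\hat b_j^2+{\rm H.c.}\Big].
\label{hlin}
\end{equation}
The two subsystems are identical and independent, so we mostly drop the index $j$. We write $\hat b=(x+ip)/\sqrt2$ and $\hat a=(w-iy)/\sqrt2$, and introduce
\begin{equation}
\chi_\pm=\chi_2\pm\chi_1,\qquad \lambda_\pm=\lambda\pm\gamma_m/2,\qquad \delta=\kappa/2-\mu .
\end{equation}
The Langevin equations then separate into two pairs,
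\begin{subequations}
\label{eom}
\begin{align}
\dot x&=-\lambda_+x-\chi_-y+f_x, & \dot y&=\chi_+x-(\kappa-\delta)y+f_y,\label{eomx}\\
\dot p&=\lambda_-p-\chi_+w+f_p, & \dot w&=\chi_-p-\delta w+f_w.\label{eomp}
\end{align}
\end{subequations}
We normalize variances to the vacuum, $V_x=2\langle x^2\rangle$. In these units the white noises $f_x,f_p$ have strength $D$, and the vacuum noises $f_y,f_w$ have strength $\kappa$. Their symmetrized cross correlations vanish. In terms of the quadratures $X_j,P_j$ of $\hat c_j$, the EPR variance is
\begin{equation}
\Delta_{\rm EPR}=\langle(X_1+X_2)^2\rangle+\langle(P_1-P_2)^2\rangle=V_{x_1}+V_{x_2},
\end{equation}
and $\Delta_{\rm EPR}<2$ implies entanglement \cite{duan}.

\subsection{Stationary two-mode squeezing via an amplifying reservoir}

For $\lambda_->0$ the drive squeezes $x$ and makes $p$ unstable. The cavity opposes the growth of $p$ through the loop $p\to w\to p$, whose low-frequency strength is $\chi_+\chi_-/\delta$. The price is the force $-\chi_-y$, which carries cavity noise into $x$. Near the threshold of the cavity amplifier $\delta$ is small, so a very small $\chi_-$ is enough. The noise in $y$ is not amplified, because $y$ is the strongly damped quadrature.

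To make this quantitative, we solve the Lyapunov equation $AV+VA^T+\mathcal D=0$ for each pair. For a stable $2\times2$ drift matrix $A$ the solution is
$$
V=-\frac{(\det A)\,\mathcal D+(A-\tr A)\,\mathcal D\,(A-\tr A)^T}{2\tr A\,\det A},
$$
which gives
\begin{subequations}
\label{exact}
\begin{align}
V_x&=\frac{D[(\kappa-\delta)^2+d_x]+\kappa\chi_-^2}{2(\kappa-\delta+\lambda_+)d_x}, & d_x&=\chi_+\chi_-+\lambda_+(\kappa-\delta),\label{vx}\\
V_p&=\frac{D(\delta^2+d_p)+\kappa\chi_+^2}{2(\delta-\lambda_-)d_p}, & d_p&=\chi_+\chi_--\lambda_-\delta .
\end{align}
\end{subequations}
The system is stable exactly when the four factors in the denominators are positive. For $\lambda=\mu=0$, Eq.~(\ref{vx}) reproduces the EPR variance of Ref.~\cite{tan}.

Each normal mode is in a squeezed thermal state, with no correlation between $x$ and $p$. The oscillators are therefore in the state obtained by applying $\exp[r(\hat c_1\hat c_2-\hat c_1^\dag\hat c_2^\dag)]$ to a thermal state with $n_{\rm eff}$ quanta per mode, where
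\begin{equation}
e^{4r}=V_p/V_x,\qquad (2n_{\rm eff}+1)^2=V_xV_p .
\end{equation}
Its fidelity with the two-mode squeezed vacuum of the same $r$ is $(1+n_{\rm eff})^{-2}$.

We now fix a number $m>1$ and choose
\begin{equation}
\delta=m\lambda,\qquad \chi_-=\frac{2m\lambda^2}{\chi_+},\qquad 0<\lambda\le\frac{\kappa}{m^2}.
\label{choice}
\end{equation}
The system is then stable for every $\gamma_m\ge0$. For $\gamma_m=0$, Eqs.~(\ref{exact}) become
\begin{equation}
V_x=\frac{v_0\,\kappa^2}{\kappa^2+\kappa\lambda-m(m-1)\lambda^2}\le v_0,\qquad
V_p=\frac{m}{(m-1)v_0},\qquad v_0=\frac{2m^2\lambda^3}{\kappa\chi_+^2}.
\label{ideal}
\end{equation}
Thus $V_xV_p\le m/(m-1)$, and for large $m$ the steady state is close to a two-mode squeezed vacuum. The important feature is that $V_x$ is proportional to the \emph{cube} of the rate $\lambda$ at which $x$ relaxes. In the scheme of Ref.~\cite{tan}, at fixed $\chi_+$ and $\kappa$, it is proportional to the first power of the relaxation rate.

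\subsection{The choice of pump lasers}

Let $\alpha_j(t)$ be the mean amplitude of cavity mode $j$ in the rotating frame, and set $\theta_1=\omega_mt$ and $\theta_2=\omega_mt-\pi/2$. The linearized radiation-pressure coupling is $g_j(\alpha_j^*\hat a_j+\alpha_j\hat a_j^\dag)(\hat b_je^{-i\theta_j}+{\rm H.c.})$. Its resonant part has the form (\ref{hlin}) if
\begin{equation}
g_j\alpha_j(t)=\chi_1e^{-i\theta_j}+\chi_2e^{i\theta_j}.
\end{equation}
The mean-field equation of the cavity shows that this amplitude is produced by
\begin{equation}
\mathcal E_j(t)=\dot\alpha_j+\frac{\kappa}{2}\alpha_j-\mu\alpha_j^* ,
\label{pump}
\end{equation}
which is again a two-tone pump at $\omega_{cj}\pm\omega_m$. The mean radiation pressure has components only at the frequencies $0$ and $2\omega_m$. It shifts the cavity frequency by an amount of order $\chi_{1,2}^2/\omega_m$, which we neglect together with the counter-rotating terms.

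\subsection{Thermal fluctuations}

A nonzero $\gamma_m$ only increases the denominators in Eqs.~(\ref{exact}). In the thermal terms we use $d_x\ge\lambda_+(\kappa-\delta)$ and $d_p\ge m\lambda^2$. With the choice (\ref{choice}) this gives
\begin{equation}
V_x\le v_0+\frac{D}{2\lambda},\qquad
V_p\le\frac{m}{(m-1)v_0}+\frac{m+1}{m-1}\,\frac{D}{2\lambda}.
\end{equation}
We fix $\lambda$ by requiring $D/(2\lambda)=\eta v_0$ for a constant $\eta>0$, that is, $\lambda^4=\epsilon\kappa^2\chi_+^2/(4m^2\eta)$. This is compatible with Eq.~(\ref{choice}) for small $\epsilon$, and yields
\begin{equation}
\Delta_{\rm EPR}\le\sqrt{2m}\,\frac{1+\eta}{\eta^{3/4}}\sqrt{\frac{\kappa}{\chi_+}}\;\epsilon^{3/4},\qquad
V_xV_p\le(1+\eta)\frac{m+(m+1)\eta v_0^2}{m-1}.
\label{main1}
\end{equation}
For large $m$ and small $\eta$, the $\epsilon^{3/4}$ law thus holds with a fidelity to the two-mode squeezed vacuum as close to one as desired.

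If only the squeezing matters, $m=2$ and $\eta=3$ give $\Delta_{\rm EPR}\le3.51\sqrt{\kappa/\chi_+}\,\epsilon^{3/4}$. For example, take $\chi_+=0.1\kappa$ and $\epsilon=10^{-4}$. Equation~(\ref{old}) gives $\Delta_{\rm EPR}\simeq0.2$. The present scheme, with $\lambda\simeq0.012\kappa$, $\mu\simeq0.476\kappa$, and $\chi_-\simeq0.006\kappa$, gives $\Delta_{\rm EPR}<0.012$. This is a gain of more than 12~dB at the same $\chi_+$.

Both parametric terms are needed. To see this, let $\gamma_m\to0$ at fixed $D$ and note that the numerator of Eq.~(\ref{vx}) is at least $2|\kappa-\delta|\chi_-\sqrt{D\kappa}$. If $\lambda=0$, this gives $V_x\ge\kappa\sqrt\epsilon/\chi_+$ for every stable $\mu$. If $\mu=0$, stability requires $\lambda<\kappa/2$ and $d_x<2\chi_+\chi_-$, so that $V_x\ge\kappa\sqrt\epsilon/(4\chi_+)$.

\section{Mechanical oscillators under a repeated two-step pump}

We now show that the same device reaches a variance linear in $\epsilon$ when the pumps are switched periodically. The cavity can then be taken above threshold for a limited time, during which its gain grows exponentially.

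\subsection{Pump sequence and stability}

The mechanical drive stays on, with any strength such that $0<\lambda_-<\kappa$. We choose constants
\begin{equation}
\chi>0,\qquad \nu>\lambda_-,\qquad \lambda_-<\beta<\kappa,\qquad L>\frac{\nu+\lambda_-}{\beta-\lambda_-},
\end{equation}
and alternate between two settings of the pumps (\ref{pump}) and of the gain,
\begin{subequations}
\begin{align}
&\text{step 1, of duration } T: && \chi_+=0,\quad \chi_-=\zeta,\quad \delta=-\nu,\\
&\text{step 2, of duration } LT: && \chi_+=\chi,\quad \chi_-=0,\quad \delta=\beta .
\end{align}
\end{subequations}
The switching is treated as sudden on the scale $1/\kappa$. In the first step the cavity picks up a faint copy of $p$ and amplifies it. In the second the amplified field pushes $p$ back and leaks out. For $\lambda_-<\kappa/2$ one may take $\beta=\kappa/2$, which means that the gain is simply switched off in step 2.

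By Eq.~(\ref{eomp}), the homogeneous evolution of $(p,w)$ over one period is
\begin{equation}
\mathcal M=\begin{pmatrix}e^{\lambda_-LT}&-\chi I_2\\0&e^{-\beta LT}\end{pmatrix}
\begin{pmatrix}e^{\lambda_-T}&0\\ \zeta I_1&e^{\nu T}\end{pmatrix},\qquad
I_1=\frac{e^{\nu T}-e^{\lambda_-T}}{\nu-\lambda_-},\quad
I_2=\frac{e^{\lambda_-LT}-e^{-\beta LT}}{\lambda_-+\beta}.
\end{equation}
The condition on $L$ ensures that $\det\mathcal M=e^{[\nu+\lambda_--(\beta-\lambda_-)L]T}<1$. We make $\tr\mathcal M$ vanish by choosing
\begin{equation}
\zeta=\frac{e^{\lambda_-(1+L)T}+e^{(\nu-\beta L)T}}{\chi I_1I_2}
\simeq\frac{(\nu-\lambda_-)(\lambda_-+\beta)}{\chi}\,e^{-(\nu-\lambda_-)T},
\label{zeta}
\end{equation}
where the second form holds for large $T$. The eigenvalues of $\mathcal M$ are then $\pm i\sqrt{\det\mathcal M}$. The pair $(p,w)$ is therefore stable for every $T$, although $\zeta$ is exponentially small.

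For the other pair, set $\kappa'=\kappa-\beta>0$. Homogeneous solutions of Eq.~(\ref{eomx}) obey, in both steps,
$$
\frac{d|x|}{dt}\le-\lambda_+|x|+\zeta|y|,\qquad \frac{d|y|}{dt}\le\chi|x|-\kappa'|y| .
$$
They decay exponentially when $\ell=\zeta\chi/(\lambda_+\kappa')<1$, which holds for large $T$. The whole system then approaches a unique periodic Gaussian state.

\subsection{Thermal fluctuations and optimality}

Let $\bar x$ and $\bar y$ be the largest values of $\sqrt{V_x(t)}$ and $\sqrt{V_y(t)}$ in that state. We integrate each of Eqs.~(\ref{eomx}) from $t=-\infty$ and apply the triangle inequality for standard deviations. This gives, at every time,
\begin{equation}
\left|\sqrt{V_x(t)}-\sqrt{\frac{D}{2\lambda_+}}\right|\le\frac{\zeta\bar y}{\lambda_+},\qquad
\bar y\le\sqrt{\frac{\kappa}{2\kappa'}}+\frac{\chi\bar x}{\kappa'} .
\end{equation}
Eliminating $\bar x$, we find $(1-\ell)\bar y\le\sqrt{\kappa/2\kappa'}+(\chi/\kappa')\sqrt{D/2\lambda_+}$. Hence $\bar y$ stays bounded as $T\to\infty$, and
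\begin{equation}
\Delta_{\rm EPR}(t)\longrightarrow\frac{D}{\lambda_+}=\frac{2\gamma_m(2\bar n_{\rm th}+1)}{2\lambda+\gamma_m}
\label{main2}
\end{equation}
uniformly in $t$ and exponentially fast in $T$. The optomechanical coupling $\chi$ has dropped out. With the other rates fixed, any given relative accuracy in Eq.~(\ref{main2}) requires only $\zeta\propto\sqrt\epsilon$, and so a period that grows as $\ln(1/\epsilon)$.

Since $\lambda_+$ can be taken arbitrarily close to $\kappa+\gamma_m$, the sequence sustains any variance above $D/(\kappa+\gamma_m)$. This is half of what the scheme of Ref.~\cite{tan} reaches at infinite pump power. In particular, entanglement can be sustained whenever $\bar n_{\rm th}<\kappa/\gamma_m+1/2$, however small $\chi$ is. The threshold of Ref.~\cite{tan} at weak coupling is about $\chi_+^2/(2\kappa\gamma_m)$.

No other periodic quadratic Hamiltonian of these four modes does better, whatever its strength. This follows from the standard balance of Wigner entropy \cite{santos}; a related bound for constant pumps appears in Ref.~\cite{massel}. Collect all quadratures in a vector $R$ with $[R_i,R_j]=i\Omega_{ij}$, and write $H=R^TMR/2$. The covariance matrix obeys
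\begin{equation}
\dot V=AV+VA^T+\mathcal D,\qquad A=\Omega M-\Gamma/2 .
\label{lyap}
\end{equation}
Here $\Gamma$ and $\mathcal D$ are diagonal. A mode with damping rate $\kappa_l$ and bath occupation $n_l$ contributes $\kappa_l$ to $\Gamma$ and $\kappa_l(2n_l+1)$ to $\mathcal D$ for each of its quadratures. Using $\tr\Omega M=0$ and $(V^{-1})_{ii}\ge1/V_{ii}$, we obtain
\begin{equation}
\frac{d}{dt}\ln\det V=\tr(\mathcal DV^{-1})-\tr\Gamma\ge\frac{4D}{\Delta_{\rm EPR}}-4(\kappa+\gamma_m).
\end{equation}
The left side averages to zero over a period, so $\max_t\Delta_{\rm EPR}(t)\ge D/(\kappa+\gamma_m)$.

The sequence has two costs. The antisqueezed quadratures grow during each period, so the state is in general mixed. In addition, $\zeta$ must be set with a relative accuracy of order $e^{-\lambda_-(1+L)T}$. Both costs become severe as $\lambda_-\to\kappa$, but the linear law (\ref{main2}) holds for any fixed $\lambda_-$ in the allowed range.

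\section{Mechanical oscillators in a general linear network}

\subsection{Model and optimal scaling}

We return to constant pumps and ask how far Eq.~(\ref{main1}) can be improved. Consider the two oscillators together with $k\ge1$ auxiliary modes, described by Eq.~(\ref{lyap}). The matrix $M$ is constant and has operator norm $\|M\|\le\Lambda$, but is otherwise arbitrary. The auxiliary modes may have any bath temperatures and any damping rates, the largest of which is $\kappa$. This class contains the constant-pump schemes of Refs.~\cite{tan,woolley} and that of Sec.~II. Let $\Delta_k$ be the infimum of the steady-state $\Delta_{\rm EPR}$ over all stable networks in the class.

We will prove that for $\Lambda\ge2\kappa$ there are positive constants $c$, $C$, and $\epsilon_0$, depending only on $k$ and $\Lambda/\kappa$, such that
\begin{equation}
c\,\epsilon^{1-1/(4k)}\le\Delta_k\le C\,\epsilon^{1-1/(4k)}\qquad\text{for }0<\epsilon\le\epsilon_0 .
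\label{main3}
\end{equation}
From here on we set $\kappa=1$, so that $\gamma_m\le\epsilon\le1$. The constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $k$ and $\Lambda$ and may change from line to line.

\subsection{A network that reaches the optimal scaling}

The idea is to use $2k-1$ auxiliary quadratures as a chain of slow amplifying stages. The one remaining quadrature is strongly damped, and it is the only one that acts on the squeezed variables.

Let $q_l,\pi_l$ ($l=0,\dots,k-1$) be the auxiliary quadratures, with $[q_l,\pi_l]=i$. Mode $0$ is damped at unit rate into the vacuum, and the others are undamped. With all products symmetrized, we take
\begin{equation}
H_a=\sum_{l=0}^{k-2}q_l\pi_{l+1}-\frac12q_{k-1}^2+\frac12q_0\pi_0 ,
\end{equation}
whose matrix has norm at most $3/2$. In the variables
$$
(\xi_1,\dots,\xi_{2k})=(q_0,\dots,q_{k-1},\pi_{k-1},-\pi_{k-2},\dots,(-1)^{k-1}\pi_0)
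$$
the drift, including the damping, is
\begin{equation}
\dot\xi_1=0,\qquad \dot\xi_i=\xi_{i-1}\quad(1<i<2k),\qquad \dot\xi_{2k}=\xi_{2k-1}-\xi_{2k}.
\end{equation}
The combination $y=\sum_{i=1}^{2k}(-1)^i\xi_i$ therefore obeys $\dot y=-y$, with a noise of strength 2. The full Hamiltonian is
\begin{equation}
H=H_a-\lambda(x_1p_1+x_2p_2)+\lambda(x_1p_2-x_2p_1)+y(\zeta p_1+z_0)+x_1z_1+x_2z_2 ,
\label{network}
\end{equation}
where $z_0,z_1,z_2$ are linear combinations of $\xi=(\xi_1,\dots,\xi_{2k-1})$, to be chosen below. The third term is a frequency difference between the oscillators. As in Ref.~\cite{woolley}, it lets one reservoir act on both normal modes. We take
\begin{equation}
\lambda=\epsilon^{1/(4k)},\qquad \zeta=K\lambda^{2k},
\end{equation}
with a constant $K$. Note that $0<\lambda_-\le\lambda$.

Write $\{u,v\}=-i[u,v]$. Since $y$ commutes with itself, $p_1$ does not drive it, and $x_1,x_2,y$ obey closed equations. Omitting the noises,
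\begin{equation}
\dot x_1=-\lambda_+x_1-\lambda x_2+\zeta y,\qquad
\dot x_2=\lambda x_1-\lambda_+x_2,\qquad
\dot y=-\kappa_yy+\sum_{j=1,2}\{y,z_j\}x_j ,
\label{block1}
\end{equation}
with $\kappa_y=1-\{y,z_0\}$. The drift matrix is thus block triangular. Its other diagonal block is found by setting $x_1=x_2=y=0$:
\begin{equation}
\dot p_1=\lambda_-p_1-\lambda p_2-z_1,\qquad
\dot p_2=\lambda p_1+\lambda_-p_2-z_2,\qquad
\dot\xi=S\xi+(\zeta p_1+z_0)h .
\label{block2}
\end{equation}
Here $S$ is the shift matrix, $(S\xi)_i=\xi_{i-1}$ with $\xi_0=0$, and $h_i=\{\xi_i,y\}$.

Because $h_1=\pm1$, the vectors $h,Sh,\dots,S^{2k-2}h$ form a basis. Let $u_i$ be the coordinate of $\xi$ along $S^{2k-2-i}h$. Since $S^{2k-1}=0$, the last of Eqs.~(\ref{block2}) reads
$$
\dot u_i=u_{i+1}\quad(0\le i<2k-2),\qquad \dot u_{2k-2}=\zeta p_1+z_0 .
$$
Now define $Q(s)=s^{2k-1}+\sum_{i=0}^{2k-2}Q_is^i$ and $r_0,r_1$ by the polynomial division
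\begin{equation}
(s+\lambda)^{2k+1}=Q(s)\big[(s-\lambda_-)^2+\lambda^2\big]+r_1(s-\lambda_-)+r_0 ,
\label{division}
\end{equation}
and choose
\begin{equation}
z_0=-\sum_iQ_iu_i,\qquad z_1=\frac{r_1}{\zeta}u_0,\qquad z_2=-\frac{r_0}{\lambda\zeta}u_0 .
\end{equation}
Then $Q(d/dt)u_0=\zeta p_1$, and the characteristic polynomial of Eqs.~(\ref{block2}) is the right side of Eq.~(\ref{division}). All eigenvalues of this block equal $-\lambda$, so it is stable.

By homogeneity, $Q_i=O(\lambda)$, $r_1=O(\lambda^{2k})$, and $r_0=O(\lambda^{2k+1})$. The last two terms of Eq.~(\ref{network}) therefore have norm $O(1/K)$, and we fix $K$ so that this is at most $1/4$. The other terms added to $H_a$ are $O(\lambda)$. For small $\epsilon$ we thus have $\|M\|\le2$ and $\kappa_y\ge1/2$.

It remains to solve Eqs.~(\ref{block1}). The loop $x\to y\to x$ has gain $O(\zeta/\lambda)$ at all frequencies, which is below $1/2$ for small $\epsilon$. This block is then stable by the comparison argument of Sec.~III\,A, and the loop changes the Fourier amplitudes of $x$ by at most a factor of 2 in norm. Without the loop, a noise of unit strength acting on $x_1$ or $x_2$ contributes $1/(2\lambda_+)$ to $V_{x_1}+V_{x_2}$. The two thermal noises have strength $\epsilon$ each, and the spectral density of $\zeta y$ is at most $2\zeta^2/\kappa_y^2\le8\zeta^2$. Hence
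\begin{equation}
\Delta_{\rm EPR}\le4\,\frac{2\epsilon+8\zeta^2}{2\lambda}=4(1+4K^2)\,\epsilon^{1-1/(4k)},
\end{equation}
which is the upper bound in Eq.~(\ref{main3}).

\subsection{Lower bound for all networks}

Consider any stable network in the class. We write $\Delta=\Delta_{\rm EPR}$ and $N=k+2$, and note that $\|\Gamma\|=1$ and $\|A\|\le\Lambda+1$. We may assume that $\Delta$ is below a small constant, since otherwise there is nothing to prove.

Let $U$ be the $2N\times2$ matrix with orthonormal columns for which $U^TR=(x_1,x_2)^T$, and complete it to an orthogonal matrix $(U,W)$. Since $x_1$ and $x_2$ commute, $U^T\Omega U=0$. For $t\ge0$ we define the response functions
\begin{equation}
J(t)=U^Te^{At}U,\qquad F(t)=U^Te^{At}\Gamma^{1/2}.
\end{equation}
We have $\Delta=\int_0^\infty\tr(U^Te^{At}\mathcal De^{A^Tt}U)\,dt$, with $\mathcal D\ge\epsilon UU^T$ and $\mathcal D\ge\Gamma$. Therefore
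\begin{equation}
\|J\|_2^2\le\Delta/\epsilon,\qquad \|F\|_2^2\le\Delta ,
\label{small}
\end{equation}
where $\|F\|_2^2=\int_0^\infty\tr(F^\dag F)\,dt$. A tilde will denote the Laplace transform.

The proof has three steps. We first show that the reduced drift matrix $A_W=W^TAW$ has a strongly damped eigenvalue. We then show that the commutation relations force the conjugate quadratures to respond strongly to the baths. Finally we bound that response in terms of the eigenvalues of $A_W$.

\emph{A strongly damped eigenvalue.} Define
$$
P(s)=\det(s-A),\qquad P_W(s)=\det(s-A_W),\qquad P_\Gamma(s)=\det(s-A_W-W^T\Gamma W).
$$
Since $A+\Gamma=-\Omega A^T\Omega^{-1}$, we have $\det(s-A-\Gamma)=P(-s)$. Jacobi's identity for complementary minors gives $\det\tilde J=P_W/P$. Consider the identity
\begin{equation}
\begin{pmatrix}U^T(s-A)^{-1}\\ W^T\end{pmatrix}(s-A-\Gamma)
=\begin{pmatrix}U^T-\tilde F(s)\Gamma^{1/2}\\ W^T(s-A-\Gamma)\end{pmatrix}.
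\end{equation}
We multiply it on the right by $(U,W)$ and take determinants. For $1\le s\le2$, Eq.~(\ref{small}) and the Cauchy-Schwarz inequality give $\|\tilde F(s)\|\le\sqrt\Delta$. Hence $P(-s)\det\tilde J(s)=P_\Gamma(s)+O(\sqrt\Delta)$, or
\begin{equation}
P(-s)P_W(s)-P(s)P_\Gamma(s)=O(\sqrt\Delta).
\label{poly}
\end{equation}
The left side is a polynomial of degree at most $4N$. All norms on such polynomials are equivalent, so the estimate extends from $[1,2]$ to the disk $|s|\le\Lambda+1$.

Because $\tr A=-\tr\Gamma/2\le-1$, the polynomial $P$ has a root $s_*$ with $\re s_*\le-1/(2N)$. By stability all roots of $P$ lie in the left half plane, so $|P(-s_*)|\ge(2N)^{-2N}$. Equation~(\ref{poly}) then gives $P_W(s_*)=O(\sqrt\Delta)$. Since $P_W$ is monic of degree $2k+2$, it has a root within $O(\Delta^{1/(4k+4)})$ of $s_*$. For small $\Delta$ we can thus label the eigenvalues $s_0,s_1,\dots,s_{2k+1}$ of $A_W$ so that
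\begin{equation}
\re s_1\le-\frac{1}{4N}.
\label{fast}
\end{equation}
We do not assume that $A_W$ is stable.

\emph{The commutation relations.} From $A\Omega+\Omega A^T=-\Gamma\Omega$ and the stability of $A$ one obtains the familiar sum rule \cite{james,massel}
$$
\Omega=\int_0^\infty e^{At}\Gamma^{1/2}\Omega\Gamma^{1/2}e^{A^Tt}dt .
$$
For a unit vector $\mathbf e\in\mathbb C^2$, let $E(t)=\Gamma^{1/2}e^{A^Tt}\Omega U\mathbf e$. This is the response of a combination of $p_1$ and $p_2$ to the baths. Writing $U=-\Omega(\Omega U)$ in $J$ and inserting the sum rule, we find
\begin{equation}
\mathbf e^\dag J(\tau)\mathbf e=-\int_0^\infty\mathbf e^\dag F(t+\tau)\,\Omega\,E(t)\,dt .
\end{equation}
The left side equals 1 at $\tau=0$. For any integrable and square-integrable function $\varphi$ on $t\ge0$ it follows that
$$
1+\int_0^\infty\varphi(\tau)\,\mathbf e^\dag J(\tau)\mathbf e\,d\tau=-\int_0^\infty\mathbf e^\dag F(t)\,\Omega\,(E+\varphi*E)(t)\,dt ,
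$$
where $*$ denotes convolution. With $\rho=\min(1,\epsilon/\Delta)$, Eq.~(\ref{small}) and the Cauchy-Schwarz inequality give
\begin{equation}
1-\|\varphi\|_2/\sqrt\rho\le\sqrt\Delta\;\|E+\varphi*E\|_2 .
\label{pairing}
\end{equation}
We are free to choose $\mathbf e$ and $\varphi$.

\emph{The response of the conjugate quadratures.} Let $Z(s)=(s-A)^{-1}\Gamma^{1/2}$. Projecting $(s-A)Z=\Gamma^{1/2}$ with $W^T$ gives $(s-A_W)W^TZ=W^T\Gamma^{1/2}+W^TAU\tilde F$. Since $\Omega U\mathbf e$ lies in the range of $W$,
\begin{equation}
\tilde E(s)^T=\psi^T(s-A_W)^{-1}\big[W^T\Gamma^{1/2}+W^TAU\tilde F(s)\big],\qquad \psi=W^T\Omega U\mathbf e .
\label{response}
\end{equation}

We use $\mathbf e$ to remove one pole. Let $\psi_0$ be an eigenvector of $A_W$ with eigenvalue $s_0$. The equation $\psi^T\psi_0=0$ is a single linear condition on $\mathbf e\in\mathbb C^2$, so it can be satisfied. Let the columns of $B$ be an orthonormal basis of the orthogonal complement of $\psi_0$, and put $A'=B^\dag A_WB$. Then $\psi^T=\psi^TBB^\dag$ and $B^\dag A_W=A'B^\dag$, and $A'$ has the eigenvalues $s_1,\dots,s_{2k+1}$. Any invertible $n\times n$ matrix obeys $\|Y^{-1}\|\le\|Y\|^{n-1}/|\det Y|$, and so
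\begin{equation}
\|\psi^T(s-A_W)^{-1}\|\le\|(s-A')^{-1}\|\le\frac{(|s|+\Lambda+1)^{2k}}{\prod_{i=1}^{2k+1}|s-s_i|}.
\label{resolvent}
\end{equation}

We use $\varphi$ to move the remaining poles away from the imaginary axis. Set $\sigma=\rho/[8(2k+1)^2]$ and
\begin{equation}
\Phi(s)=1+\tilde\varphi(s)=\prod_{i\ge1,\ |\re s_i|<\sigma}\frac{s-s_i}{s-s_i+2\sigma}.
\end{equation}
All poles of $\Phi$ have real part below $-\sigma$, so $\varphi$ decays exponentially. On the imaginary axis each factor has modulus at most 1. It differs from 1 by $-2\sigma/(s-s_i+2\sigma)$, whose squared modulus has integral at most $2\sigma$ with respect to $d\omega/2\pi$. By Parseval's theorem,
$$
\|\varphi\|_2\le(2k+1)\sqrt{2\sigma}=\sqrt\rho/2 .
$$

Let $\mathcal G(\omega)$ be $|\Phi(i\omega)|$ times the right side of Eq.~(\ref{resolvent}) at $s=i\omega$. Every factor in the denominator of $\mathcal G$ is at least $[\sigma^2+(\omega-\im s_i)^2]^{1/2}$. By Eq.~(\ref{fast}), the factor with $i=1$ is also at least $1/(4N)$. Therefore
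$$
\mathcal G(\omega)\le\frac{C\sigma^{1-2k}}{[\sigma^2+(\omega-\im s_2)^2]^{1/2}}\quad\text{for }|\omega|\le2(\Lambda+1),\qquad
\mathcal G(\omega)\le\frac{C}{|\omega|}\quad\text{otherwise}.
$$
It follows that $\int\mathcal G^2d\omega\le C\sigma^{1-4k}$ and $\sup\mathcal G\le C\sigma^{-2k}$.

The Laplace transform of $E+\varphi*E$ is $\Phi\tilde E$. By Eq.~(\ref{response}), its norm on the imaginary axis is at most $\mathcal G(\omega)[1+(\Lambda+1)\|\tilde F(i\omega)\|]$. Parseval's theorem and Eq.~(\ref{small}) now turn Eq.~(\ref{pairing}) into
\begin{equation}
\frac12\le C\sqrt\Delta\left(\sigma^{1/2-2k}+\sigma^{-2k}\sqrt\Delta\right).
\end{equation}
One of the two terms on the right is at least $1/4$, so $\Delta\ge c\min(\sigma^{4k-1},\sigma^{2k})\ge c\rho^{4k-1}$. If $\rho=1$, then $\Delta$ is bounded below by a constant. Otherwise $\rho=\epsilon/\Delta$ and $\Delta^{4k}\ge c\,\epsilon^{4k-1}$. In both cases the lower bound in Eq.~(\ref{main3}) follows.

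\section{Conclusion}

We have shown that the square-root law of dissipative two-mode mechanical squeezing can be overcome without measurements or injected squeezed light. With a mechanical parametric coupling and intracavity gain, the two-mode cavity of Ref.~\cite{tan} supports a nearly pure steady state whose EPR variance scales as $\epsilon^{3/4}$. For constant Hamiltonians of bounded strength with $k$ auxiliary modes the optimal exponent is exactly $1-1/(4k)$, so no such network of fixed size reaches linear scaling. A repeated two-step pump does reach it, and approaches the entropy limit $D/(\kappa+\gamma_m)$ at arbitrarily weak optomechanical coupling.

We have not optimized the constants in Eq.~(\ref{main3}), and the networks that attain its exponent need increasingly fine tuning as $k$ grows. We have also not treated counter-rotating terms, pump noise, or saturation of the amplifier. These will determine how far the scaling laws can be followed in a given device.

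\end{document}
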